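\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\End}{End}

\title{Twisted Pure Spinors and Special Riemannian Holonomy:\\ a Short Proof}
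\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herrera and Santana that a parallel twisted
pure spinor of rank $r\geq3$ induces a parallel even-Clifford Hermitian structure and
reduces the Riemannian holonomy. The proof applies one equivariance identity twice,
and it bounds the full holonomy group as well as its Lie algebra. We also prove the
converse for $r\neq4$. This yields the spinorial characterizations of
quaternion-K\"ahler and $\Spin(7)$ holonomy without computing with explicit twisted
spinors.
\end{abstract}

\section{Introduction}

By the work of Berger and Simons \cite{Berger,Simons}, a simply connected irreducible
Riemannian manifold which is not locally symmetric has holonomy $\SO(n)$ or one of
\[
\mathrm{U}(q),\quad \mathrm{SU}(q),\quad \Sp(q)\Sp(1),\quad \Sp(q),\quad
\Spin(7),\quad G_2 .
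\]
Classical parallel spinors detect the four Ricci-flat cases \cite{Wang}, and parallel
$\Spin^c$ spinors also detect the K\"ahler case \cite{Moroianu}. To bring
$\Sp(q)\Sp(1)$ into the same picture, Herrera and Santana \cite{HS} defined twisted
pure spinors on the $\Spin^r$ manifolds of \cite{EH}. Their main theorem
\cite[Theorem~4.5]{HS} says that a parallel twisted pure spinor of rank $r\geq 3$ makes
the tangent bundle a parallel bundle of modules over the even Clifford algebra
$\Cl_r^0$, and that the holonomy algebra then lies in the algebra $\mathfrak g$ of
Table~\ref{table} below.

Our aim is to give a simpler proof of this theorem. A twisted spinor
$\phi\in\Delta_n\otimes\Delta_r^{\otimes m}$ determines a linear map
$J^\phi\colon\spin(r)\to\mathfrak{so}(n)$, and for $(g,h)\in\Spin(n)\times\Spin(r)$
\[
J^{(g,h)\cdot\phi}\big(hah^{-1}\big)=\lambda_n(g)\,J^\phi(a)\,\lambda_n(g)^{-1}.
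\]
Purity supplies one-parameter groups which fix $\phi$. For these the identity says
that $J^\phi$ is a homomorphism of Lie algebras, and the Clifford relations follow in
one line. Parallel transport is also given by pairs $(g,h)$. For these the identity
says that the Clifford structure is parallel, and that each holonomy transformation is
the product of an element of $\Spin(r)$ and an automorphism of the Clifford module.
Schur's lemma lists those automorphisms.

The proof in \cite{HS}, which is the only earlier one we know, obtains the brackets by
expanding quartic Clifford products in a basis (Lemmas~3.1 and~3.7 there). It then
verifies the Clifford relations and the independence of frames (Lemmas~3.9, 3.10
and~3.13), differentiates the associated $2$-forms in local frames, passes to the
curvature, and concludes with the case-by-case computation of centralizers in
\cite{AH}. We use none of these results. Several ingredients are nevertheless old. The
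identity above occurs in coordinates in the proof of \cite[Lemma~3.13]{HS}, where it
shows that the group action preserves purity; our observation is that it also gives the
brackets. The step from brackets to anticommutators condenses that of
\cite[Lemma~3.9]{HS}. The holonomy principle for spinors is classical \cite{Wang}, and
its relevance here is mentioned in the introduction of \cite{AH}. Parallel even Clifford
structures are due to Moroianu and Semmelmann \cite{MS}, who note that their structure
group is the image of $\Spin(r)$ times its centralizer; see also \cite{AGH}.

In the other direction, \cite{HS} exhibits twisted pure spinors for $r=3$ and for
$(r,n)=(7,8)$ in a spinor basis, and Artacho and Hofmann \cite{ArH} recover the rank~$3$
spinor on $\HH\mathrm P^{2k+1}$ by representation theory. We replace the explicit
examples by one construction, valid for every $\Cl_r^0$-module with $3\leq r\neq4$.

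Section~\ref{sec:prelim} fixes notation and recalls the automorphisms of Clifford
modules. Section~\ref{sec:spinors} treats the algebra of twisted pure spinors, and
Section~\ref{sec:holonomy} the geometry. The main result is Theorem~\ref{main}, which
rests on Lemma~\ref{schur}, Lemma~\ref{equivariance} and Proposition~\ref{clifford}.
Sections~\ref{sec:existence} and~\ref{sec:converse} concern the converse and are not
needed for it.

\section{Preliminaries}\label{sec:prelim}

General references are \cite{EH,Friedrich,LM}. Throughout, $r\geq3$, and manifolds are
connected and of positive dimension.

\subsection{Clifford algebras, spin groups and representations}

Let $(e_i)$ and $(f_k)$ be orthonormal bases of $\R^n$ and $\R^r$, and put
$f_{kl}=f_kf_l$. In the Clifford algebra $\Cl_n$ we have
$e_ie_j+e_je_i=-2\delta_{ij}$. We identify
$\spin(n)=\operatorname{span}\{e_ie_j\mid i<j\}$ with the space of $2$-forms and give it
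the $\Spin(n)$-invariant inner product for which these $e_ie_j$ are orthonormal. A
$2$-form $\xi$ defines the skew-symmetric endomorphism
$\hat\xi(X)=\xi(X,\cdot)^\sharp$, and the double cover
$\lambda_n\colon\Spin(n)\to\SO(n)$ has differential
\begin{equation}\label{eq:cover}
\lambda_{n*}(\xi)=2\hat\xi .
\end{equation}

Let $\Delta_n$ be the complex spin representation. The space of \emph{twisted spinors}
\[
\Sigma=\Delta_n\otimes\Delta_r^{\otimes m}
\]
is a unitary representation of $\Spin(n)\times\Spin(r)$. A dot denotes the action of
this group and of its Lie algebra. Thus $a\in\spin(r)$ acts by the operator called
$\kappa^m_{r*}(a)$ in \cite{HS}.

We need two standard facts about Clifford algebras \cite[Chapter~I, \S\S3--5]{LM}.
\begin{itemize}
\item The assignment $f_k\mapsto f_{kr}$, $k<r$, extends to an isomorphism
$\Cl_{r-1}\cong\Cl_r^0$.
\item $\Cl_r^0$ is a matrix algebra $\K(N)$ over $\K=\R$, $\CC$ or $\HH$, or a sum of
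two such algebras, as in the second column of Table~\ref{table}. Each summand has
exactly one irreducible real module, whose algebra of module endomorphisms is $\K$.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|c|c|c|c|}\hline
r \ (\mathrm{mod}\ 8) & \Cl_r^0 & C_\Psi & \mathfrak g\\ \hline
0 & \R(N)\oplus\R(N) & \mathrm O(p_1)\times\mathrm O(p_2)
  & \mathfrak{so}(p_1)\oplus\mathfrak{so}(p_2)\oplus\spin(r)\\
1,7 & \R(N) & \mathrm O(p) & \mathfrak{so}(p)\oplus\spin(r)\\
2,6 & \CC(N) & \mathrm U(p) & \mathfrak{u}(p)\oplus\spin(r)\\
3,5 & \HH(N) & \Sp(p) & \mathfrak{sp}(p)\oplus\spin(r)\\
4 & \HH(N)\oplus\HH(N) & \Sp(p_1)\times\Sp(p_2)
  & \mathfrak{sp}(p_1)\oplus\mathfrak{sp}(p_2)\oplus\spin(r)\\ \hline
\end{array}$
\caption{Even Clifford algebras, automorphism groups and holonomy bounds.}\label{table}
\end{table}

\subsection{Spinorially twisted Spin structures}\label{sec:structures}

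Let $M$ be an oriented Riemannian $n$-manifold, and let $F$ be an oriented Riemannian
vector bundle of rank $r$ with a metric connection $\theta$. As in \cite{HS}, a
\emph{$\Spin^r$ structure} with auxiliary bundle $F$ is a lift of the
$\SO(n)\times\SO(r)$-bundle of frames of $TM$ and $F$ to one of the groups
\[
\Spin^r(n)=\Spin(n)\times_{\mathbb Z_2}\Spin(r),\qquad
\Spin(n)\times\Spin(r),\qquad \Spin(n)\times\SO(r).
\]
For $m$ odd, arbitrary or even, respectively, there is an associated bundle $S(M,F,m)$
with fibre $\Sigma$. The lift of the Levi-Civita connection and of $\theta$ defines a
covariant derivative $\nabla^\theta$ on it.

A point of the lifted bundle over $x$ will be called a \emph{spin frame}. It identifies
$T_xM$, $\Cl^0(F_x)$ and $S(M,F,m)_x$ with $\R^n$, $\Cl_r^0$ and $\Sigma$. A change of
spin frame acts on these three spaces by
\begin{equation}\label{eq:transport}
X\mapsto\lambda_n(g)X,\qquad a\mapsto hah^{-1},\qquad \phi\mapsto(g,h)\cdot\phi
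\end{equation}
for some $(g,h)\in\Spin(n)\times\Spin(r)$. The three covariant derivatives come from one
principal connection. Hence parallel transport along a path, read in spin frames at its
endpoints, also has the form~\eqref{eq:transport}.

\begin{Remark}
The main theorem uses nothing about the structure beyond \eqref{eq:transport}. It
therefore covers the variants allowed in \cite{HS}, in which $\Lambda^2F$ and $S(M,F,m)$
exist globally but $F$ exists only locally.
\end{Remark}

\subsection{Even-Clifford Hermitian structures}

\begin{Definition}[\cite{HS,MS}]
A \emph{linear even-Clifford Hermitian structure} of rank $r$ on $\R^n$ is a unital
algebra homomorphism $\Psi\colon\Cl_r^0\to\End(\R^n)$ with
$\Psi(\spin(r))\subset\mathfrak{so}(n)$. A \emph{parallel even-Clifford Hermitian
structure} on $M$ is a smooth bundle map $\Psi\colon\Cl^0(F)\to\End(TM)$ which is of
this kind on each fibre and commutes with parallel transport.
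\end{Definition}

For a linear structure $\Psi$, let $C_\Psi$ be the group of orthogonal maps commuting
with $\Psi(\Cl_r^0)$.

\begin{Lemma}\label{schur}
The group $C_\Psi$ is given by Table~{\rm\ref{table}}, where $p$, or $p_1$ and $p_2$,
are the multiplicities of the irreducible $\Cl_r^0$-modules in $\R^n$.
\end{Lemma}

\begin{proof}
The algebra $\Psi(\Cl_r^0)$ is generated by skew-symmetric maps. So $\R^n$ is an
orthogonal sum of irreducible modules, and adjoints of module maps are module maps. A
symmetric module endomorphism of an irreducible summand is a real scalar, because its
eigenspaces are submodules. This has two consequences. First, an isomorphism $T$ between
two summands can be rescaled to an isometry, since $T^*T$ is scalar. Second, a module
endomorphism $x\in\K\setminus\R$ of a summand satisfies the real quadratic equation
$x^2-(x+x^*)x+x^*x=0$, so that $x^*=\bar x$. Hence the module endomorphisms of a sum of
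$p$ isomorphic summands form the algebra $\K(p)$, with conjugate transposition as
adjoint. Its orthogonal elements form $\mathrm O(p)$, $\mathrm U(p)$ or $\Sp(p)$.
Finally, module maps between non-isomorphic summands vanish.
\end{proof}

The compact groups $C_\Psi$ and $\Psi(\Spin(r))$ commute. Their Lie algebras meet
trivially, since $\Psi(\spin(r))$ is semisimple. Thus
\[
G_\Psi:=C_\Psi\cdot\Psi(\Spin(r))
\]
is a compact group whose Lie algebra is the algebra $\mathfrak g$ of Table~\ref{table}.
In the table, $\spin(r)$ stands for its image under $\Psi$. This is an isomorphic copy
unless $r=4$ and $p_1p_2=0$, in which case one of the two simple ideals acts trivially.

\section{Twisted spinors}\label{sec:spinors}

\subsection{The 2-forms and endomorphisms of a spinor}

For $\phi\in\Sigma$ and $a\in\spin(r)$, define $\eta^\phi(a)\in\spin(n)$ and
$J^\phi(a)\in\mathfrak{so}(n)$ by
\begin{equation}\label{eq:eta}
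\big\langle\eta^\phi(a),\xi\big\rangle
=\operatorname{Re}\langle\xi\cdot a\cdot\phi,\phi\rangle
\quad\text{for all }\xi\in\spin(n),
\qquad J^\phi(a)=\widehat{\eta^\phi(a)} .
\end{equation}
Both are linear in $a$. Taking $\xi=X\wedge Y$ shows that $\eta^\phi(f_{kl})$ and
$J^\phi(f_{kl})$ are the $2$-form $\eta^\phi_{kl}$ and the endomorphism
$\hat\eta^\phi_{kl}$ of \cite{EH,HS}.

\begin{Lemma}\label{equivariance}
For all $\phi\in\Sigma$, $a\in\spin(r)$ and $(g,h)\in\Spin(n)\times\Spin(r)$,
\begin{equation}\label{eq:key}
J^{(g,h)\cdot\phi}\big(hah^{-1}\big)=\lambda_n(g)\,J^\phi(a)\,\lambda_n(g)^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
We have
$(g\xi g^{-1})\cdot(hah^{-1})\cdot(g,h)\cdot\phi=(g,h)\cdot\xi\cdot a\cdot\phi$, and
$(g,h)$ is unitary. So \eqref{eq:eta} gives
$\eta^{(g,h)\cdot\phi}(hah^{-1})=g\,\eta^\phi(a)\,g^{-1}$. Now apply
$\frac12\lambda_{n*}$.
\end{proof}

\subsection{Pure spinors}

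\begin{Definition}[\cite{HS}]
A non-zero $\phi\in\Sigma$ is a \emph{twisted pure spinor} if, for $1\leq k<l\leq r$,
\begin{gather}
\big(\eta^\phi(f_{kl})+2f_{kl}\big)\cdot\phi=0,\label{eq:pure1}\\
J^\phi(f_{kl})^2=-\Id.\label{eq:pure2}
\end{gather}
\end{Definition}

\begin{Proposition}\label{clifford}
If $\phi$ is a twisted pure spinor, then $J^\phi$ extends uniquely to a linear
even-Clifford Hermitian structure $\Psi^\phi\colon\Cl_r^0\to\End(\R^n)$.
\end{Proposition}

\begin{proof}
Write $\eta=\eta^\phi$ and $J=J^\phi$, and let $a,b\in\spin(r)$. By \eqref{eq:pure1} and
linearity, $\frac12\eta(b)+b$ annihilates $\phi$. Hence
$\big(\mathrm e^{t\eta(b)/2},\mathrm e^{tb}\big)$ fixes $\phi$, and \eqref{eq:cover}
and \eqref{eq:key} give
\[
J\big(\mathrm e^{tb}a\,\mathrm e^{-tb}\big)=\mathrm e^{tJ(b)}J(a)\,\mathrm e^{-tJ(b)} .
\]
Differentiating at $t=0$, we find that $J$ is a homomorphism of Lie algebras.

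Put $I_k=J(f_{kr})$ for $k<r$, so that $I_k^2=-\Id$ by \eqref{eq:pure2}. For distinct
$k,l<r$ we have $[f_{kl},f_{kr}]=2f_{lr}$. Therefore $[J(f_{kl}),I_k]=2I_l$, and
\[
0=\big[J(f_{kl}),I_k^2\big]=2(I_lI_k+I_kI_l).
\]
So the $I_k$ satisfy the defining relations of $\Cl_{r-1}\cong\Cl_r^0$, and there is a
unique unital algebra homomorphism $\Psi^\phi$ with $\Psi^\phi(f_{kr})=I_k$. The
$f_{kr}$ generate the Lie algebra $\spin(r)$, because $[f_{kr},f_{lr}]=2f_{kl}$. Both
$\Psi^\phi$ and $J$ preserve brackets, so they agree on $\spin(r)$.
\end{proof}

\begin{Remark}
It follows that purity is independent of the orthonormal basis of $\R^r$. Condition
\eqref{eq:pure1} is linear in $f_{kl}$, and for another such basis
$J^\phi(f'_{kl})^2=\Psi^\phi\big((f'_{kl})^2\big)=-\Id$.
\end{Remark}

\subsection{Existence of pure spinors}\label{sec:existence}

This subsection is used only for the converse of the main theorem. We shall need the
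following fact \cite[Chapter~III, \S4]{BtD}: if $V$ is a faithful complex
representation of a compact Lie group, then every irreducible representation occurs in
some $V^{\otimes k}\otimes\overline V^{\otimes l}$. The representation $\Delta_r$ is
faithful and isomorphic to its conjugate \cite[Chapter~1]{Friedrich}. So every
irreducible representation of $\Spin(r)$ occurs in a tensor power of $\Delta_r$.

For a linear even-Clifford Hermitian structure $\Psi$ on $\R^n$, put
\[
K_\Psi=\big\{(A,B)\in\SO(n)\times\SO(r)\ \big|\
A\Psi(a)A^{-1}=\Psi(Ba)\text{ for all }a\in\Cl_r^0\big\}.
\]

\begin{Proposition}\label{existence}
Let $\Psi$ be a linear even-Clifford Hermitian structure of rank $r\neq4$ on $\R^n$. For
some $m\geq1$ there is a twisted pure spinor
$\phi\in\Delta_n\otimes\Delta_r^{\otimes m}$ with $\Psi^\phi=\Psi$, such that every
element of $K_\Psi$ has a lift to $\Spin(n)\times\Spin(r)$ which fixes $\phi$.
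\end{Proposition}

\begin{proof}
Since $\Spin(r)$ is simply connected, the restriction of $\Psi$ to it lifts to
$\rho\colon\Spin(r)\to\Spin(n)$. We write $\rho$ for the differential too, so that
$2\widehat{\rho(a)}=\Psi(a)$. Let $\kk=\rho(\spin(r))$, and let $\pp$ be its orthogonal
complement in $\spin(n)$. Then $[\kk,\pp]\subset\pp$.

\smallskip
\emph{Step 1: there is a non-trivial irreducible $\kk$-module $W\subset\Delta_n$ with
$\pp\cdot W\perp W$.}
Choose the orthonormal basis of $\R^n$ so that $\Psi(f_{12})e_{2j-1}=e_{2j}$. Then
$\rho(f_{12})=\frac12\sum_je_{2j-1}e_{2j}$. The commuting operators $e_{2j-1}e_{2j}$
have eigenvalues $\pm\ii$ on $\Delta_n$, and each choice of signs occurs exactly once.
Let $u$ be a unit spinor on which they all act by $\ii$. Every other basis element
$e_se_t$ of $\spin(n)$ anticommutes with one of them, so $e_se_t\cdot u\perp u$. Thus
\[
\langle\xi\cdot u,u\rangle=2\ii\,\langle\xi,\rho(f_{12})\rangle
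\qquad\text{for }\xi\in\spin(n),
\]
and in particular $\pp\cdot u\perp u$.

The line $\CC u$ is the eigenspace of the Hermitian operator $H=-\ii\rho(f_{12})$ for
its largest eigenvalue, $n/4$. In a decomposition of $\Delta_n$ into irreducible
$\kk$-modules, this line therefore lies in one summand $W$, which is non-trivial. Write
$\kk\otimes\CC=\kk_-\oplus\kk_0\oplus\kk_+$ according to the sign of the eigenvalues of
$\operatorname{ad}H$. Then
\[
\kk_+\cdot u=0,\qquad \kk_0\cdot u\subset\CC u,\qquad \kk_-\cdot\Delta_n\perp u .
\]
By the Poincar\'e--Birkhoff--Witt theorem, $W=U(\kk_-)\cdot u$. Taking complex spans and
using $[\kk,\pp]\subset\pp$, we obtain
\[
\pp\cdot W\subset U(\kk_-)\cdot\pp\cdot u
\subset\pp\cdot u+\kk_-\cdot\Delta_n\subset u^\perp .
\]
The orthogonal complement of $\pp\cdot W$ is $\kk$-invariant and contains $u$, so it
contains $W$.

\smallskip
\emph{Step 2: the spinor.}
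Choose $m$ so that $W^*$ occurs in $\Delta_r^{\otimes m}$. There is then a non-zero
$\phi\in W\otimes\Delta_r^{\otimes m}$ fixed by all pairs $(\rho(h),h)$, and
\begin{equation}\label{eq:invariant}
(\rho(a)+a)\cdot\phi=0\qquad\text{for all }a\in\spin(r).
\end{equation}
By Step~1 and \eqref{eq:eta}, $\eta^\phi$ takes values in $\kk$. By
Lemma~\ref{equivariance} it is $\Spin(r)$-equivariant. As $r\neq4$, the algebra
$\spin(r)\otimes\CC$ is simple, so Schur's lemma gives $\eta^\phi=c\rho$ with $c\in\R$.
Moreover,
\[
c\,|\rho(a)|^2=\operatorname{Re}\langle\rho(a)\cdot a\cdot\phi,\phi\rangle
=|\rho(a)\cdot\phi|^2 .
\]
Since $W$ has no non-zero invariant vectors, $c>0$. Rescale $\phi$ so that $c=2$. Then
\eqref{eq:invariant} gives \eqref{eq:pure1}, and $J^\phi(a)=\Psi(a)$ gives
\eqref{eq:pure2} and $\Psi^\phi=\Psi$.

\smallskip
\emph{Step 3: the lifts.}
Every element of $K_\Psi$ is a product $(\Psi(h),\lambda_r(h))\,(A,1)$ with
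$h\in\Spin(r)$ and $A\in C_\Psi$. The first factor lifts to $(\rho(h),h)$, which fixes
$\phi$. The map $A$ belongs to the group $\Sp(n/4)$ of isometries commuting with
$\Psi(f_{12})$ and $\Psi(f_{13})$. This group is simply connected, so it lifts to
$\Spin(n)$. The lift commutes with $H$ and hence preserves $\CC u$. It fixes $u$,
because $\Sp(n/4)$ has no non-trivial characters. The resulting lift $\tilde A$ of $A$
also commutes with $\kk$. So $\tilde A$ is the identity on $W$, and $(\tilde A,1)$ fixes
$\phi$.
\end{proof}

\begin{Remark}
For $r=3$ and $n=4q$, the largest eigenvalue of $H$ on $W$ is $q$. Hence
$W\cong\operatorname{Sym}^q\Delta_3$ and we may take $m=q$, as in \cite{HS}.
\end{Remark}

\section{Special Riemannian holonomy}\label{sec:holonomy}

\subsection{Holonomy reduction by a parallel twisted pure spinor}

A section of $S(M,F,m)$ is called \emph{pure} if its value at each point is a twisted
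pure spinor in some spin frame. The following is \cite[Theorem~4.5]{HS}, with the
conclusion extended to the full holonomy group.

\begin{Theorem}\label{main}
Let $M$ be a Riemannian $\Spin^r$ manifold, $r\geq3$, with a connection $\theta$ on the
auxiliary bundle $F$. Suppose that, for some $m$, there is a pure section $\phi$ of
$S(M,F,m)$ with $\nabla^\theta\phi=0$. Then $\phi$ induces a parallel even-Clifford
Hermitian structure $\Psi$ of rank $r$ on $M$, and the holonomy group at any point $x$
is contained in $G_{\Psi_x}$. In particular, the holonomy algebra is contained in the
algebra $\mathfrak g$ of Table~{\rm\ref{table}}.
\end{Theorem}

\begin{proof}
Changes of spin frame and parallel transport both have the form \eqref{eq:transport},
and parallel transport from $x$ to $y$ takes $\phi_x$ to $\phi_y$. So \eqref{eq:key}
says that
\[
J^\phi\colon\Lambda^2F\longrightarrow\End(TM)
\]
is a well-defined smooth bundle map which commutes with parallel transport. By
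Proposition~\ref{clifford}, it extends on each fibre to a linear even-Clifford Hermitian
structure $\Psi_x$. Since $\Lambda^2F$ generates $\Cl^0(F)$, the extension $\Psi$ is
also smooth and commutes with parallel transport.

Now fix a spin frame at $x$, and let $(g,h)$ represent parallel transport around a loop
at $x$. Then $(g,h)$ fixes $\phi_x$, and \eqref{eq:key} gives, for $a\in\spin(r)$,
\[
\lambda_n(g)\Psi_x(a)\lambda_n(g)^{-1}=\Psi_x\big(hah^{-1}\big)
=\Psi_x(h)\Psi_x(a)\Psi_x(h)^{-1}.
\]
Thus $\Psi_x(h)^{-1}\lambda_n(g)\in C_{\Psi_x}$, that is,
$\lambda_n(g)\in G_{\Psi_x}$. By Lemma~\ref{schur}, this group has Lie algebra
$\mathfrak g$.
\end{proof}

\begin{Remark}
In a local frame with $\nabla f_k=\sum_s\theta_{sk}\otimes f_s$, the parallelism of
$J^\phi$ reads
\[
\nabla\eta^\phi_{kl}=\sum_s\big(\theta_{sk}\otimes\eta^\phi_{sl}
+\theta_{sl}\otimes\eta^\phi_{ks}\big),
\]
where $\eta^\phi_{kk}=0$. This is the form in which it is proved in \cite{HS}.
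\end{Remark}

\subsection{Spinorial characterizations}\label{sec:converse}

\begin{Theorem}\label{converse}
Let $M$ be an oriented Riemannian manifold with a parallel even-Clifford Hermitian
structure $\Psi\colon\Cl^0(F)\to\End(TM)$, where $F$ is globally defined and has rank
$r\geq3$, $r\neq4$. Then $M$ has a $\Spin^r$ structure with auxiliary bundle $F$, and
$\Psi$ is induced by a parallel pure section of $S(M,F,m)$ for some $m$.
\end{Theorem}

\begin{proof}
Let $\Psi_0$ be the expression of $\Psi$ in oriented orthonormal frames of $TM$ and $F$
at one point. Since $\Psi$ is parallel, the pairs of such frames in which $\Psi$ equals
$\Psi_0$ form a principal $K_{\Psi_0}$-bundle $P$, which is preserved by parallel
transport. Take $m$ and $\phi$ from Proposition~\ref{existence}. Let $L=\Spin^r(n)$ if
$m$ is odd, and $L=\Spin(n)\times\SO(r)$ if $m$ is even. The group $L$ acts on $\Sigma$
and is a double cover of $\SO(n)\times\SO(r)$, and the non-trivial element of the kernel
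acts by $-1$. So each element of $K_{\Psi_0}$ has exactly one lift to $L$ which fixes
$\phi$. These lifts form a closed subgroup of $L$ isomorphic to $K_{\Psi_0}$. Hence
$P\times_{K_{\Psi_0}}L$ is a $\Spin^r$ structure, and the constant function $\phi$ on
$P$ defines a parallel pure section inducing $\Psi$.
\end{proof}

The two theorems give \cite[Corollaries~4.12 and~4.14]{HS}.

\begin{Corollary}
Let $M$ be an oriented Riemannian $n$-manifold.
\begin{enumerate}
\item The holonomy group of $M$ is contained in $\Sp(q)\Sp(1)$, $n=4q$, if and only if
some $\Spin^3$ structure with connection on $M$ has a parallel twisted pure spinor.
\item For $n=8$, the holonomy group is contained in $\Spin(7)$ if and only if some
$\Spin^7$ structure with connection on $M$ has a parallel twisted pure spinor.
\end{enumerate}
\end{Corollary}

\begin{proof}
We have $\Cl_3^0\cong\HH$, so for $r=3$ necessarily $n=4q$ and $G_\Psi=\Sp(q)\Sp(1)$.
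We have $\Cl_7^0\cong\R(8)$, so for $(r,n)=(7,8)$ we get $C_\Psi=\{\pm\Id\}$ and
$G_\Psi=\Spin(7)$, acting by its spin representation. In both cases
Theorem~\ref{main} shows that the spinor forces the stated holonomy.

Conversely, in both cases $C_\Psi\cap\Psi(\Spin(r))=\{\pm\Id\}$ and $\Psi$ is injective.
So $A\Psi(h)\mapsto\lambda_r(h)$, where $A\in C_\Psi$, is a well-defined homomorphism
$G_\Psi\to\SO(r)$, with respect to which $\Psi$ is equivariant. A reduction of the
holonomy to $G_\Psi$ thus gives an associated bundle $F$ with connection and a parallel
structure $\Cl^0(F)\to\End(TM)$. Theorem~\ref{converse} provides the spinor.
\end{proof}

\begin{Remark}
The K\"ahler and Calabi--Yau statements in \cite{HS} concern classical pure spinors and
do not depend on Theorem~\ref{main}. The hyper-K\"ahler and $G_2$ statements there are
further applications of the two cases above, involving a second spinor. We have not
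revisited these, nor the Clifford monopole equations.
\end{Remark}

\end{document}
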